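\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}{Corollary}[lem]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Cherry flows and the vanishing viscosity limit\\
for trigonometric potentials on the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every nonzero momentum $P$ we construct a trigonometric polynomial $V$ on the two-torus such that the normalized solutions of
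$\frac12|P+\nabla u|^2+V-\ep\Delta u=c(\ep)$
have no limit as $\ep\to0$. Thus vanishing viscosity can fail to select a solution of the cell problem for a real analytic mechanical Hamiltonian with two degrees of freedom. In the same examples $c(\ep)$ has no derivative at $\ep=0$.
\end{abstract}

\section{Introduction}

Let $V$ be a smooth function on $\T^n=\R^n/\Z^n$ and let $P\in\R^n$. For each $\ep>0$ there is exactly one constant $c(\ep)$ for which the \textit{viscous cell problem}
\begin{equation}\label{cell}
\tfrac12|P+\nabla u^\ep|^2+V-\ep\Delta u^\ep=c(\ep),\qquad u^\ep(0)=0,
\end{equation}
has a solution on $\T^n$, and this solution is unique. The family $(u^\ep)$ is equi-Lipschitz. As $\ep\to0$, the constant $c(\ep)$ tends to a limit $c(0)$, and every limit point of $u^\ep$ is a viscosity solution of
$$\tfrac12|P+\nabla u|^2+V=c(0).$$
The last equation may have many normalized solutions. The \textit{selection problem} asks whether the whole family $u^\ep$ converges.

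The problem goes back to the work of Jauslin, Kreiss and Moser \cite{JKM} on the forced Burgers equation, in which $P$ is the mean velocity. Convergence is known when the Aubry set consists of finitely many hyperbolic equilibria or periodic orbits, one of which is strictly less unstable than all the others. See \cite{JKM}, Bessi \cite{Be}, Anantharaman \cite{An}, and Anantharaman, Iturriaga, Padilla and S\'anchez-Morgado \cite{AIPS} for results of this type, and \cite{IS,MNT} for related recent work. The dependence of $c(\ep)$ on $\ep$ is studied in \cite{TZ}.

Recently, Liu, Tran and Yu \cite{LTY} showed that convergence can fail. Their example has $n=1$ and $P=0$, and its potential may be taken in $C^k$ for any prescribed finite $k$. It has two maxima, near which terms of the form $\pm x^{2j}\sin\log\log(1/|x|)$ favor each maximum in turn. The oscillation in $\ep$ is thus built into the germ of the potential, in a way that an analytic germ does not allow. We know of no published counterexample with an analytic potential.

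In this paper we prove that for every $n\geq2$ and every $P\neq0$ there is a potential $V$ with the following properties (Theorem \ref{main}):
\begin{enumerate}
\item[(i)] $V$ is a trigonometric polynomial in two of the variables,
\item[(ii)] $u^\ep$ does not converge as $\ep\to0$,
\item[(iii)] $(c(\ep)-c(0))/\ep$ does not converge as $\ep\to0$.
\end{enumerate}
No arithmetic condition is imposed on $P$; for instance $P=(1,0)$ is allowed. The cases $n=1$ and $P=0$ are not treated here.

We take $V=-\frac12|b|^2$, where $b=-(P+\nabla S)$ has two weak sources and two saddles. The first saddle nearly preserves area, and the second contracts it. Orbits that pass just to the right of the first saddle are led to the second one, while those that pass just to the left are not. In a one-parameter family of such fields, the rotation number of the return map locks at rational values, as in a devil's staircase. At one end of a step the first saddle has a homoclinic loop, and this loop prevails over the sources as $\ep\to0$. At the other end the recurrent motion cannot avoid the second saddle, and the sources prevail. Both kinds of ends are dense in the set where the rotation number is not locally constant. Hence, at a generic point of this set, the two behaviors alternate forever.

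Several ingredients are classical. Flows on the torus with a saddle and a node were introduced by Cherry \cite{Ch}. The rotation theory in Section \ref{circle} is of the kind developed by Keener \cite{Ke} and by Rhodes and Thompson \cite{RT}. Encoding a vector field in a Hamiltonian is a device of Ma\~n\'e \cite{Ma}. The passage of a small diffusion near saddles and their connections was analyzed by Kifer \cite{Ki}, Stone and Holmes \cite{SH} and Bakhtin \cite{Ba}; we prove the few estimates that we need. Finally, letting two states win in turn is also the scheme of \cite{LTY}, and of the zero-temperature example of Chazottes and Hochman \cite{CH}.

\section{Contracting circle maps and a devil's staircase}\label{circle}

By a \textit{contracting circle map} we mean a $C^1$ map $F:\R\setminus\Z\to\R$ such that
$$F(\xi+1)=F(\xi)+1,\qquad 0<F'\leq k<1$$
for some constant $k$. Let $F^+$ and $F^-$ be its right-continuous and left-continuous extensions to $\R$. They are strictly increasing, since $F^+(0)-F^-(0)=1-\int_0^1F'>0$.

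Every increasing map $G$ that commutes with $\xi\mapsto\xi+1$ has a rotation number $\rho$, which satisfies
\begin{equation}\label{rot}
|G^j(\xi)-\xi-j\rho|\leq1\qquad(\xi\in\R,\ j\geq1).
\end{equation}
All but countably many points have an $F$-orbit that avoids $\Z$. So $F^+$ and $F^-$ have the same rotation number.

\begin{defn}
The map $F$ is \textit{right-periodic} if $(F^+)^q(0)\in\Z$ for some $q\geq1$, and \textit{left-periodic} if $(F^-)^q(0)\in\Z$ for some $q\geq1$.
\end{defn}

Consider a family $(F_t)_{0\leq t\leq1}$ of contracting circle maps such that $F_t(\xi)$ is continuous on $[0,1]\times(0,1)$. Its rotation number $\rho(t)$ is continuous. Indeed, if the $F_{t_0}$-orbit of $\xi$ avoids $\Z$, then each $F_t^j(\xi)$ is continuous at $t_0$, and (\ref{rot}) applies.

\begin{lem}\label{ends}
Suppose that $\rho(t_0)=p/q$. If $t_0$ is a limit of parameters with $\rho(t)<p/q$, then $F_{t_0}$ is right-periodic. If it is a limit of parameters with $\rho(t)>p/q$, then $F_{t_0}$ is left-periodic.
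\end{lem}

\begin{proof}
Consider the first case, and put $F=F_{t_0}$ and $H=(F^+)^q-p$. Let $B$ be the set of $\xi$ such that $(F^+)^j(\xi)\in\Z$ for some $0\leq j<q$. This set is finite modulo $1$. If $\rho(t)<p/q$, then $(F_t^+)^q(\xi)<\xi+p$ for all $\xi$. In the limit we get $H(\xi)\leq\xi$ outside $B$, and hence everywhere by right continuity. Since $\rho(t_0)=p/q$, the supremum of $H(\xi)-\xi$ is $0$.

If $\eta<\eta'$ are consecutive points of $B$, then $H(\xi)-\xi$ decreases on $[\eta,\eta')$. Therefore the supremum is attained in $B$. This gives a periodic orbit of $F^+$ modulo $1$ that contains $0$. The second case follows by considering $-F_t(-\xi)$.
\end{proof}

\begin{prop}\label{dense}
Suppose that $\rho$ is not constant, and let $\mathcal T$ be the set of points of $[0,1]$ at which $\rho$ is not locally constant. Then $\mathcal T$ is nonempty and compact. Those $t\in\mathcal T$ for which $F_t$ is right-periodic are dense in $\mathcal T$, and so are those for which $F_t$ is left-periodic.
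\end{prop}

\begin{proof}
The first assertion is clear. A relatively open interval that meets $\mathcal T$ contains points $t_-$, $t_+$ with $\rho(t_-)<p/q<\rho(t_+)$ for some rational $p/q$. Move from $t_-$ towards $t_+$, and stop at the first point where $\rho=p/q$. This point belongs to $\mathcal T$, and its map is right-periodic by Lemma \ref{ends}. Starting from $t_+$ instead, we find a left-periodic map.
\end{proof}

Now let $F$ be right-periodic with least period $q$, and put $O=\{(F^+)^j(0):j\geq0\}+\Z$. An interval $[\eta,\eta')$ between consecutive points of $O$ is called an \textit{arc}.

\begin{lem}\label{arcs}
There is $\delta>0$ such that every orbit $\xi_j=(F^+)^j(\xi_0)$ has the following properties.
\begin{enumerate}
\item[\rm(a)] Among any $q$ consecutive terms, exactly one lies in an arc that begins at an integer, and exactly one in an arc that ends at an integer.
\item[\rm(b)] The distance $\ell_j$ from $\xi_j$ to the left end of its arc is at most $k^j$.
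\item[\rm(c)] For $j\geq q$, the distance from $\xi_j$ to the right end of its arc is at least $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $F^+$ is an increasing bijection of $O$. So it sends arcs into arcs, and permutes them cyclically modulo $1$. It is $k$-Lipschitz on each arc and sends left ends to left ends. This proves (a) and (b). Moreover $(F^+)^q$ maps $[\eta,\eta')$ into an integer translate of $[\eta,\eta+k(\eta'-\eta)]$, which proves (c).
\end{proof}

\section{Admissible gradient fields}\label{fields}

Let $\Gamma_1$ and $\Gamma_2$ be two parallel closed geodesics of $\T^2$. They cut the torus into two closed cylinders $C_1$ and $C_2$. We orient them in the same way and call the positive direction \textit{right}. The flow of a vector field $b$ is denoted by $\Phi_s$.

\begin{defn}\label{adm}
Let $\Lambda\geq1$ and $m>0$. A smooth field $b=-(P+\nabla S)$ on $\T^2$ is $(\Lambda,m)$-\textit{admissible} if there are a smooth function $g$ and smoothly bounded open discs $D_i$ with $\overline{D_i}\subset\operatorname{int}C_i$ such that, with
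$$U=\T^2\setminus(D_1\cup D_2),\qquad \mu=-\dv b-b\cdot\nabla g,$$
the following hold for $i=1,2$.
\begin{enumerate}
\item[(A1)] The field enters $C_i$ transversally along $\Gamma_i$, and leaves $D_i$ transversally along $\partial D_i$.
\item[(A2)] It has exactly one zero $o_i$ in $D_i$. The matrix $Db(o_i)$ is positive definite, and $m<\dv b(o_i)<2m$.
\item[(A3)] The only complete orbit in $C_i\cap U$ is a saddle $\sigma_i$, whose eigenvalues have moduli in $[1/\Lambda,\Lambda]$. One stable branch of $\sigma_i$ enters $C_i\cap U$ at a point $d_i\in\Gamma_i$, and the other enters through $\partial D_i$.
\item[(A4)] $0<\mu\leq\Lambda$ on $U$, $\mu(\sigma_1)<m/10$ and $\mu(\sigma_2)\geq1/\Lambda$.
\item[(A5)] $\|Db\|\leq\Lambda$ within distance $1/\Lambda$ of $U$, and $\dist(\Phi_1(U),\partial U)\geq1/\Lambda$.
\item[(A6)] Let $W_+$ be the unstable branch of $\sigma_1$ followed by the orbits that start just to the right of $d_1$. Then $W_+$ leaves $C_1$ at $d_2$.
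\end{enumerate}
\end{defn}

The set $U$ is forward invariant. By (A3), both unstable branches of $\sigma_i$ leave $C_i$. We write $W_-$ for the second unstable branch of $\sigma_1$.

In this section and the next, $b$ is admissible. The letter $C$ denotes positive constants that depend \textit{only on} $\Lambda$, whereas $K$ may depend on $b$ and on the auxiliary choices. Both may change from line to line. The distinction matters because the periods of our circle maps are unbounded.

Near $\sigma_i$ we choose smooth coordinates $(x,y)$ whose axes are the local invariant manifolds. The flow then reads
\begin{equation}\label{normal}
\dot x=A(x,y)\,x,\qquad \dot y=-B(x,y)\,y.
\end{equation}
After scaling $x$ and shrinking the chart, we have
\begin{equation}\label{chart}
\frac1{2\Lambda}\leq A,B\leq2\Lambda,\qquad \frac12\leq|\nabla x|\leq2,\qquad |x\Delta x|\leq\frac18,
\end{equation}
and also $\mu\geq1/(2\Lambda)$ if $i=2$. Inside the chart we fix a box $N_i=\{|x|\leq r,\ |y|\leq r'\}$ in the interior of $C_i\cap U$. If $r'$ is small enough, an orbit that leaves $N_i$ follows an unstable branch out of $C_i$ in bounded time, without returning to $N_i$. An orbit segment in $C_i\cap U$ that avoids the interior of $N_i$ also has bounded duration, by (A3) and compactness. Consequently:
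\begin{enumerate}
\item[$(*)$] An orbit segment in $C_i\cap U$ meets $N_i$ in at most one time interval, and spends time at most $K$ outside $N_i$.
\end{enumerate}
Let $p_\pm$ be the points at which $W_\pm$ leave $N_1$.

We identify $\Gamma_1$ with $\R/\Z$ by means of the normalized flux of $e^gb$, measured to the right from $d_1$. The transition map $G$ from $\Gamma_1\setminus\{d_1\}$ to $\Gamma_2$ preserves orientation. Its image is the open interval from $d_2$ to the exit point of $W_-$, and the latter point differs from $d_2$. So every $\xi\in(0,1)$ returns to $\Gamma_1$, after some time $\tau(\xi)$. We call this orbit segment a \textit{turn}. Lift the return map to $F:(0,1)\to\R$, and extend it by $F(\xi+1)=F(\xi)+1$. Liouville's formula gives
$$F'(\xi)=e^{-J(\xi)},\qquad J(\xi)=\int_0^{\tau(\xi)}\mu(\Phi_s\xi)\,ds.$$
By (A4), $F$ is a contracting circle map. The branch $W_-$ first meets $\Gamma_1$ at $F^-(0)$ modulo $1$. In particular, \textit{if $F$ is left-periodic, then $W_-$ is a homoclinic loop of $\sigma_1$.}

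\begin{lem}\label{turn}
For $0<\xi<1$ we have
\begin{enumerate}
\item[\rm(a)] $\tau(\xi)\leq C\log\dfrac1{\min(\xi,1-\xi)}+K$,
\item[\rm(b)] $\Lambda\tau(\xi)\geq J(\xi)\geq C^{-1}\log(1/\xi)-K$,
\item[\rm(c)] $F(\xi)-F^+(0)\geq\xi^C/K$.
\end{enumerate}
\end{lem}

\begin{proof}
An orbit that starts on $\Gamma_i$ at a small distance $h$ from $d_i$ enters $N_i$ with $h/K\leq|x|\leq Kh$. By (\ref{normal}) and (\ref{chart}), its time in $N_i$ lies between $(2\Lambda)^{-1}\log(1/h)-K$ and $2\Lambda\log(1/h)+K$. Liouville's formula for $G$ and $(*)$ now give $\xi^{2\Lambda^2}/K\leq G'(\xi)\leq K$ for $\xi\leq1/2$. Using (A6), we obtain
$$\xi^{2\Lambda^2+1}/K\leq\dist(G(\xi),d_2)\leq K\xi\qquad(0<\xi<1).$$
The lower bound proves (a). The upper bound proves (b), since $\mu\geq1/(2\Lambda)$ on $N_2$. Finally (a) gives $F'(\xi)\geq e^{-\Lambda\tau(\xi)}\geq\xi^C/K$ for $\xi\leq1/2$, and (c) follows by integration.
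\end{proof}

For $z\in U$ put $I(z,T)=\int_0^T\mu(\Phi_sz)\,ds$. The next proposition shows that in the right-periodic case area is contracted at a rate that does not depend on the period.

\begin{prop}\label{dissipation}
Put $\beta=1/(40\Lambda)$. There is $\beta'\in(0,1)$, depending only on $\Lambda$, with the following property. If $F$ is right-periodic, then for all sufficiently large $T$ and all $z\in U$:
\begin{enumerate}
\item[\rm(a)] either $I(z,T)\geq\beta'T$, or $\dist(\Phi_sz,\sigma_1)\leq e^{-\beta T}$ for some $s\in[0,T]$;
\item[\rm(b)] if $\dist(z,\{p_+,p_-\})\leq e^{-\beta T/2}$, then $I(z,T)\geq\beta'T$.
\end{enumerate}
\end{prop}

\begin{proof}
The crossings of $\Gamma_1$ cut the segment $(\Phi_sz)_{0\leq s\leq T}$ into an initial piece, $n$ complete turns that start at $\xi_0,\ldots,\xi_{n-1}$, and a final piece that starts at $\xi_n$. If there is no crossing, the whole segment is the initial piece. By Lemma \ref{arcs} (a), (b) and Lemma \ref{turn} (b), we have $\tau(\xi_j)\geq j/K-K$ for one index $j$ in every $q$. Hence $n\leq K\sqrt T$.

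Call $\xi_j$, and its turn, \textit{regular} if the next integer to the right of $\xi_j$ is at distance at least $\delta$. By Lemma \ref{arcs} (a), (c), at most one turn is not regular. For a regular turn, Lemma \ref{turn} (a), (b) give $J\geq\tau/C-K$. Thus, if $T'$ is the total duration of the regular complete turns, then
\begin{equation}\label{regular}
I(z,T)\geq T'/C-K\sqrt T.
\end{equation}

(a) If $T'\geq T/4$, then (\ref{regular}) suffices. Otherwise one of the at most three remaining pieces lasts at least $T/4$. By $(*)$, it stays in $N_1$ or in $N_2$ throughout a time interval of length $T/9$. In the first case, (\ref{normal}) shows that it is within $Ke^{-T/(36\Lambda)}\leq e^{-\beta T}$ of $\sigma_1$ at the middle of the interval. In the second case $I(z,T)\geq T/(18\Lambda)$.

(b) If $z$ is near $p_+$, then $\dist(\Phi_sz,\Phi_sp_+)\leq e^{-\beta T/4}$ for $s\leq\beta T/(4\Lambda)$. Since $\Phi_sp_+\to\sigma_2$, we get $I(z,T)\geq\beta T/(8\Lambda^2)-K$.

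Suppose that $z$ is near $p_-$. The point $F^-(0)$ is not in $O$, for it lies strictly between the images under $F^+$ of $0$ and of its predecessor in $O$. So the initial piece has bounded duration, and $\xi_0,\ldots,\xi_{q-1}$ stay at distance at least $1/K$ from $O$. After decreasing $\delta$, we may assume that every $\xi_j$ is regular.

If $n<q$, or if the arc of $\xi_n$ does not begin at an integer, then $\tau(\xi_n)\leq K$. In the remaining case the arc of $\xi_{n-q}$ also begins at an integer, and Lemma \ref{turn} (c) gives $\ell_{n-q+1}\geq\ell_{n-q}^C/K$. Each of the other $q-1$ steps satisfies $\ell_{j+1}\geq\ell_j/K$, because $F'$ is continuous and positive at the points of $O\setminus\Z$. Hence $\ell_n\geq\ell_{n-q}^C/K$, and Lemma \ref{turn} (a), (b) yield
$$\tau(\xi_n)\leq C\tau(\xi_{n-q})+K.$$
In all cases $T\leq CT'+K$, and (\ref{regular}) completes the proof.
\end{proof}

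\section{Analysis of the viscous problem at the ends of the steps}

Let $b=-(P+\nabla S)$ be admissible, and put
$$V=-\tfrac12|b|^2,\qquad f=\tfrac12\dv b,\qquad \cL=\ep\Delta+b\cdot\nabla.$$
Since $S$ solves the inviscid problem, we have $c(0)=0$. The substitution $u^\ep=S-2\ep\log\varphi$ turns (\ref{cell}) into
\begin{equation}\label{eigen}
\cL\varphi+f\varphi=\lambda\varphi,\qquad\varphi>0,\qquad\lambda=\lambda(\ep)=\frac{c(\ep)}{2\ep}.
\end{equation}
We will follow the quantity
$$Q(\ep)=\min_U(u^\ep-S)-\min_{\T^2}(u^\ep-S)
=2\ep\log\frac{\max_{\T^2}\varphi}{\max_U\varphi}\geq0.$$
If $u^\ep$ converges uniformly, then $Q(\ep)$ converges. We begin with the role of the sources.

\begin{lem}\label{source}
For all sufficiently small $\ep$ the following hold.
\begin{enumerate}
\item[\rm(a)] $\lambda(\ep)>-m$.
\item[\rm(b)] If $\lambda(\ep)>-m/10$, then $Q(\ep)\leq K\ep\log(1/\ep)$.
\end{enumerate}
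\end{lem}

\begin{proof}
On $\overline{D_i}$ write $b=\nabla w$ with $w(o_i)=0$. By (A1) and (A2), we have $w>0$ away from $o_i$, and $|\nabla w|^2\geq\alpha w$ for some $\alpha>0$.

(a) The positive function $h=\varphi e^{w/2\ep}$ satisfies $\ep\Delta h-|\nabla w|^2h/(4\ep)=\lambda h$. So for $\psi\in C_c^\infty(D_i)$,
$$\int\ep|\nabla\psi|^2+\Bigl(\frac{|\nabla w|^2}{4\ep}+\lambda\Bigr)\psi^2
=\ep\int h^2|\nabla(\psi/h)|^2\geq0.$$
Take $\psi=\chi e^{-w/2\ep}$, where the cutoff $\chi$ equals $1$ near $o_i$. Integration by parts gives
$$\int\Bigl(\ep|\nabla\chi|^2+\bigl(\tfrac12\Delta w+\lambda\bigr)\chi^2\Bigr)e^{-w/\ep}\geq0.$$
Hence $\liminf\lambda\geq-\frac12\Delta w(o_i)>-m$.

(b) Let $\psi=(w+M\ep)^{-\gamma}$, where $\gamma\geq6$ and $M=4\gamma/3$. Put $v=w/(M\ep)$. Since $(\gamma+1)/M\leq7/8$, we find
\begin{align*}
\frac{\cL\psi+f\psi}{\psi}
&=\Bigl(\frac12-\frac{\gamma\ep}{w+M\ep}\Bigr)\Delta w
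-\frac{\gamma|\nabla w|^2}{w+M\ep}\Bigl(1-\frac{(\gamma+1)\ep}{w+M\ep}\Bigr)\\
&\leq\Bigl(\frac12-\frac{3}{4(1+v)}\Bigr)\Delta w-\frac{\gamma\alpha}8\,\frac v{1+v}.
\end{align*}
Where $v\geq1/4$, this is at most $-m/10$ once $\gamma$ is fixed large enough. Where $v\leq1/4$, the point is within $K\sqrt\ep$ of $o_i$. There $\Delta w>m$ and the first bracket is at most $-1/10$, so the same bound holds.

At an interior maximum of $\varphi/\psi$ we would therefore have $\lambda\leq-m/10$. So the maximum is attained on $\partial D_i\subset U$, and $\max_{\overline{D_i}}\varphi\leq K\ep^{-\gamma}\max_U\varphi$.
\end{proof}

Let $Z$ be the diffusion
$$dZ_s=b(Z_s)\,ds+\sqrt{2\ep}\,d\mathsf W_s,$$
where $\mathsf W$ is a planar Brownian motion. Its generator is $\cL$. By (\ref{eigen}), the process $\varphi(Z_s)\exp\int_0^s(f(Z_{s'})-\lambda)\,ds'$ is a positive martingale. Thus
\begin{equation}\label{FK}
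\varphi(z)\geq\E_z\Bigl[\varphi(Z_\zeta)\exp\int_0^\zeta(f(Z_s)-\lambda)\,ds\Bigr]
\end{equation}
for every finite stopping time $\zeta$, with equality if $\zeta$ is bounded.

\begin{prop}\label{left}
If $F$ is left-periodic, then
$$\liminf_{\ep\to0}\lambda(\ep)>-m/20\quad\text{and}\quad\lim_{\ep\to0}Q(\ep)=0.$$
\end{prop}

\begin{proof}
We have $f(\sigma_1)=-\mu(\sigma_1)/2\in(-m/20,0)$. In view of Lemma \ref{source} (b), it is enough to prove that $\liminf\lambda\geq f(\sigma_1)$. Suppose instead that $\lambda\leq f(\sigma_1)-2\eta$ for some $\eta>0$, along a sequence $\ep\to0$.

Choose the signs of the coordinates (\ref{normal}) at $\sigma_1$ so that the homoclinic loop leaves along $x>0$ and returns along $y>0$. Since $\dv b(\sigma_1)<0$, there is a small $a>0$ such that $B>A$ and $f\geq f(\sigma_1)-\eta$ on $\{|x|,|y|\leq a\}$. For a large constant $R$ we put
\begin{align*}
\Omega&=\{R\sqrt\ep/4<x<a,\ |y|<a\},\\
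Y&=\{R\sqrt\ep\leq x\leq2R\sqrt\ep,\ |y-a/2|\leq\sqrt\ep\}.
\end{align*}
On $\Omega$ we have $\ep/x^2\leq16/R^2$ and $\ep|y|/x\leq\ep/2+8y^2/R^2$. Consequently
$$\cL\log x=A+O(R^{-2}),\qquad \cL x^{-1}=-\bigl(A+O(R^{-2})\bigr)x^{-1},\qquad \cL y^2\leq K\ep,$$
and, for any constant $M>0$,
$$\cL\bigl(x^2(y^2-M\ep)\bigr)\leq
x^2\Bigl(-2\bigl(B-A+O(R^{-2})\bigr)y^2+K\ep-2M\ep\bigl(A+O(R^{-2})\bigr)\Bigr).$$
The constants here do not depend on $R$ or $M$. We fix $R$, and then $M$, so that on $\Omega$ the function $\cL\log x$ has a positive lower bound, $\cL x^{-1}\leq0$, and the last expression is nonpositive.

Start $Z$ at a point of $Y$. Let $\zeta$ be its exit time from $\Omega$, and $(x_\zeta,y_\zeta)$ its exit point. By Dynkin's formula, the four functions above give in turn
\begin{gather*}
\E\zeta\leq K\log(1/\ep),\qquad \Prob(x_\zeta=R\sqrt\ep/4)\leq\tfrac14,\\
\Prob(|y_\zeta|=a)\leq\tfrac14+o(1),\qquad \E[x_\zeta^2y_\zeta^2]\leq K\ep.
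\end{gather*}
Moreover $\Prob(x_\zeta=a,\ \zeta<T)\to0$ for each fixed $T$, since on bounded time intervals $Z$ follows the stable branch. So there is $R'$, independent of $T$, such that for small $\ep$
$$\Prob\bigl(x_\zeta=a,\ |y_\zeta|\leq R'\sqrt\ep,\ \zeta\geq T\bigr)\geq\tfrac13,$$
uniformly in the starting point.

The loop leads from $(a,0)$ to $(0,a/2)$ in some time $T_0$. For starting points $z$ within $O(\sqrt\ep)$ of $(a,0)$, the variable $(Z_{T_0}-\Phi_{T_0}z)/\sqrt\ep$ converges in law, uniformly in $z$, to a nondegenerate Gaussian vector. This is the usual linearization on a fixed time interval \cite[Chapter 2]{FW}. The set $Y$ contains a disc of radius $\sqrt\ep/K$ at distance $O(\sqrt\ep)$ from $\Phi_{T_0}z$. Hence $\Prob_z(Z_{T_0}\in Y)\geq1/K$.

We now apply (\ref{FK}) at time $\zeta+T_0$, together with the strong Markov property. Since $f-\lambda\geq\eta$ on $\Omega$ and $f-\lambda\geq-K$ everywhere, we get
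$$\min_Y\varphi\geq K^{-1}e^{\eta T}\min_Y\varphi,$$
where $K$ does not depend on $T$. This is absurd for large $T$.
\end{proof}

For the other end of a step we need to know that the diffusion does not linger at the first saddle.

\begin{lem}\label{exit}
From any point of $N_1$, the probability that $Z$ stays in $N_1$ for a time $512\Lambda\log(1/\ep)$ is at most $K\ep$.
\end{lem}

\begin{proof}
Let $\psi=1/(x^2+64\Lambda\ep)$. By (\ref{chart}),
\begin{align*}
\frac{\cL\psi}\psi
&=-\frac{2Ax^2+2\ep|\nabla x|^2+2\ep x\Delta x}{x^2+64\Lambda\ep}
+\frac{8\ep x^2|\nabla x|^2}{(x^2+64\Lambda\ep)^2}\\
&\leq-\frac{x^2/(2\Lambda)+\ep/4}{x^2+64\Lambda\ep}\leq-\frac1{256\Lambda}.
\end{align*}
Thus $e^{s/(256\Lambda)}\psi(Z_s)$ is a supermartingale up to the exit from $N_1$. It remains to note that $\max\psi/\min\psi\leq K/\ep$ on $N_1$.
\end{proof}

\begin{prop}\label{right}
There are $m_0,Q_0>0$, depending only on $\Lambda$, such that if $m\leq m_0$ and $F$ is right-periodic, then
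$$\liminf_{\ep\to0}Q(\ep)\geq Q_0\quad\text{and}\quad\limsup_{\ep\to0}\lambda(\ep)\leq-m/10.$$
\end{prop}

\begin{proof}
Put
$$T_1=\frac{\log(1/\ep)}{12\Lambda},\qquad T=\lceil2T_1+512\Lambda\log(1/\ep)\rceil.$$
Then $T\leq513\Lambda\log(1/\ep)$ for small $\ep$. Start $Z$ at $z\in U$. All estimates below are uniform in $z$.

Suppose that $Z_s\in U$, and that $\sqrt{2\ep}\,|\mathsf W_{s+h}-\mathsf W_s|\leq\theta$ for $0\leq h\leq H$, where $\theta e^{\Lambda H}<1/\Lambda$. Then (A5) and Gronwall's inequality give
\begin{equation}\label{gronwall}
\dist(Z_{s+h},\Phi_hZ_s)\leq\theta e^{\Lambda h}\qquad(0\leq h\leq H).
\end{equation}
With $H=1$ and $\theta=\theta_0:=e^{-\Lambda}/(2\Lambda)$, it follows that $Z_{s+1}\in U$. The maximal inequality for Brownian motion therefore yields
\begin{equation}\label{escape}
\Prob(Z_T\notin U)\leq4Te^{-\theta_0^2/(8\ep)}.
\end{equation}

Let $E$ be the event that all increments of $\sqrt{2\ep}\,\mathsf W$ on $[0,T]$ have length at most $\ep^{1/3}$. The probability of its complement is smaller than every power of $\ep$. On $E$ the path lies in $U$ at integer times, and within $K\ep^{1/3}$ of $U$ at all times. In particular $\mu(Z_s)>0$. Moreover, whenever $Z_s\in U$, the path stays within $\ep^{1/4}$ of the orbit of $Z_s$ for the next $T_1$ units of time, by (\ref{gronwall}).

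The integral of $b\cdot\nabla g$ along any orbit is bounded. We can cut $[0,T]$ at integer times into a bounded number of intervals of length at most $T_1$. Hence the integral of $b\cdot\nabla g$ along $Z$ is bounded on $E$ as well, and
\begin{equation}\label{onE}
\int_0^Tf(Z_s)\,ds\leq K-\frac12\int_0^T\mu(Z_s)\,ds\leq K\qquad\text{on }E.
\end{equation}

Let $\zeta$ be the first time at which $\dist(Z_s,\sigma_1)\leq2e^{-\beta T_1}$, and let $\zeta'$ be the next exit time from $N_1$. By Lemma \ref{exit}, the event
$$E'=\{\zeta\leq T_1,\ \zeta'-\zeta>512\Lambda\log(1/\ep)\}$$
has probability at most $K\ep$. We claim that
\begin{equation}\label{claim}
\int_0^T\mu(Z_s)\,ds\geq\beta'T_1-1\qquad\text{on }E\setminus E'.
\end{equation}
If $I(z,T_1)\geq\beta'T_1$, this follows from (\ref{gronwall}). Otherwise Proposition \ref{dissipation} (a) gives $\zeta\leq T_1$, since $\ep^{1/4}\leq e^{-\beta T_1}$. Hence $\zeta'+T_1\leq T$. For $s\in[\zeta,\zeta']$ and $h$ at most a small constant, (\ref{normal}) and (\ref{gronwall}) give
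$$|y(Z_{s+h})|\leq e^{-h/(2\Lambda)}|y(Z_s)|+K\ep^{1/3}.$$
It follows that $|y(Z_s)|\leq Ke^{-\beta T_1}$ throughout $[\zeta,\zeta']$. So $Z_{\zeta'}$ is within $e^{-\beta T_1/2}$ of $p_+$ or of $p_-$. Now Proposition \ref{dissipation} (b) and (\ref{gronwall}), applied on $[\zeta',\zeta'+T_1]$, prove (\ref{claim}).

From (\ref{onE}), (\ref{claim}), and the trivial bound $\int_0^Tf(Z_s)\,ds\leq KT$ outside $E$, we obtain
$$\E\exp\int_0^Tf(Z_s)\,ds\leq K\ep^{\beta'/(24\Lambda)}.$$
We use the equality in (\ref{FK}) at time $T$, and split the expectation according to whether $Z_T\in U$. By Lemma \ref{source} (a) and (\ref{escape}),
$$\max_U\varphi\leq K\ep^{\beta'/(24\Lambda)-513\Lambda m}\max_U\varphi
+\ep^{-K}e^{-\theta_0^2/(8\ep)}\max_{\T^2}\varphi.$$
Take $m_0=\beta'/(24\cdot514\,\Lambda^2)$. Then the first coefficient tends to zero, and so $\liminf Q\geq Q_0:=\theta_0^2/4$. The assertion on $\lambda$ now follows from Lemma \ref{source} (b).
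\end{proof}

\begin{thm}\label{baire}
Let $(b_t)_{0\leq t\leq1}$ be a family of $(\Lambda,m)$-admissible fields with $m\leq m_0$ and with common discs $D_1,D_2$. Suppose that $b_t$ and the associated functions $g_t$ are continuous in $t$ in the $C^\infty$ topology. Lift the return maps continuously in $t$, and suppose that their rotation number is not constant. Then for all $t$ in a residual subset of $\mathcal T$, the problem {\rm(\ref{cell})} with $V=-\frac12|b_t|^2$ satisfies
$$\liminf_{\ep\to0}Q(\ep)=0<\limsup_{\ep\to0}Q(\ep),\qquad
\liminf_{\ep\to0}\frac{c(\ep)}\ep<\limsup_{\ep\to0}\frac{c(\ep)}\ep.$$
In particular $u^\ep$ does not converge.
\end{thm}

\begin{proof}
For fixed $\ep$, the principal eigenvalue and the normalized eigenfunction in (\ref{eigen}) depend continuously on $t$. Hence the sets
\begin{align*}
\mathcal A_j&=\{t\in\mathcal T:\ Q(\ep)<1/j\text{ and }\lambda(\ep)>-m/20\text{ for some }\ep<1/j\},\\
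\mathcal B_j&=\{t\in\mathcal T:\ Q(\ep)>Q_0/2\text{ and }\lambda(\ep)<-m/11\text{ for some }\ep<1/j\}
\end{align*}
are open in $\mathcal T$. They are dense by Propositions \ref{dense}, \ref{left} and \ref{right}. Every point of $\bigcap_j(\mathcal A_j\cap\mathcal B_j)$ has the stated properties.
\end{proof}

\section{Examples}

It remains to find a family of trigonometric fields to which Theorem \ref{baire} applies. Let $|P|=1$ and put $e=-P$. We first describe a single source and its saddle in the plane.

\begin{eg}\label{cellex}
Let $\kappa$ be a smooth nonincreasing function on $[0,\infty)$, equal to $R/4$ on $[0,R/8]$ and to $0$ on $[R,\infty)$. On $\R^2\setminus\{0\}$ consider
$$b(z)=e+\kappa(|z|)\frac z{|z|^2}.$$
This field has the following properties.
\begin{enumerate}
\item[(a)] $b-e$ is the gradient of a function supported in $\{|z|\leq R\}$, and $\dv b=\kappa'(|z|)/|z|\leq0$.
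\item[(b)] The only zero is a saddle at $-r_*e$, where $\kappa(r_*)=r_*$. Its stable manifold is the half-line $\{-re:r>0\}$. Every other orbit is eventually a straight line of direction $e$ outside $\{|z|\leq R\}$.
\item[(c)] There are small discs $D'\Subset D$ around $0$ such that $b$ points out of $D$, and such that the following holds for every $m'>0$. One can change $b$ inside $D'$ to a smooth gradient field whose only zero in $\overline D$ is $0$, with $Db(0)=\frac12m'\,\mathrm{Id}$.
\end{enumerate}
\end{eg}

\begin{proof}
Part (a) is a direct computation. The equation $\kappa(r)=r$ has one root, and at the corresponding zero the eigenvalues are $(\kappa'(r_*)-1)/r_*<0$ along $e$ and $1/r_*>0$ across it. The angle $\vartheta\in[0,\pi]$ between $z$ and $e$ satisfies $\dot\vartheta=-\sin\vartheta/|z|$, and $b\cdot e\geq1$ when $\vartheta\leq\pi/2$. So an orbit with $\vartheta\neq\pi$ cannot remain in the disc $\{|z|\leq R\}$. After leaving, it is a straight line. This proves (b).

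Near $0$ we have $b=\nabla(\frac R8\log w)$, where $w=|z|^2\exp(8e\cdot z/R)$ has a nondegenerate minimum at $0$. For small $\delta$, let $D$ and $D'$ be the components of $\{w<\delta\}$ and $\{w<\delta/2\}$ that contain $0$. Replace $\frac R8\log w$ in $D'$ by $\Theta(w)$, where $\Theta$ is smooth on $[0,\infty)$, $\Theta'>0$, $\Theta'(0)=m'/4$, and $\Theta=\frac R8\log$ on $[\delta/2,\infty)$. This proves (c).
\end{proof}

\begin{eg}\label{family}
There is a family $b_t=-(P+\nabla S_t)$ that satisfies the hypotheses of Theorem \ref{baire}, and in which every $S_t$ is a trigonometric polynomial.
\end{eg}

\begin{proof}
Choose a primitive lattice vector that is neither parallel nor orthogonal to $P$, and let $L$ be its length. Take orthonormal coordinates $(z_1,z_2)$ whose first axis is parallel to this vector, with signs such that $e=(e_1,e_2)$ has $e_1,e_2>0$. The torus is obtained from $(\R/L\Z)\times[0,1/L]$ by gluing the two ends with a translation. Let $\Gamma_1=\{z_2=0\}$ and $\Gamma_2=\{z_2=1/(2L)\}$.

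\smallskip
\textit{A smooth model.} Fix $R<\min\{1/(8L),Le_2/2\}$. The second bound ensures that a line of direction $e$ in the plane meets at most one of the translates of a disc of radius $R$ by $L\Z\times\{0\}$. We modify the constant field $e$ in three disjoint regions.

First, we insert a copy of Example \ref{cellex} centered at height $1/(4L)$, with $\kappa=R/4$ on $[0,R/2]$. Its saddle $\sigma_1$ has divergence zero.

Second, we take the point at height $5/(8L)$ on the straight part of the branch $W_+$ of $\sigma_1$, translate it by $(a,0)$, and center another copy there. In this copy we require $\kappa'<0$ on $(R/8,R)$, so that its saddle $\sigma_2$ has negative divergence. The signed distance along $\Gamma_2$ from the exit point of $W_+$ to $d_2$ is exactly $a$.

Third, let $v(z_2)>0$ be smooth, with $v-e_2$ supported in $(3/(4L),1/L)$ and of integral zero. In this band we replace $e$ by $(e_1,v_t(z_2))$, where $v_t=(1-t)e_2+tv$. The band displaces every orbit horizontally by $e_1\int dz_2/v_t$. By making $v$ very small on a subinterval, we arrange that this displacement grows by more than $4L$ as $t$ goes from $0$ to $1$. We put $g_t=-\log(v_t/e_2)$, so that $\mu=0$ in the band.

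Each modification adds the gradient of a function on the torus. Let $D_1,D_2$ be the discs of Example \ref{cellex} (c) for $a=0$. We restrict $a$ to an interval $[-a_0,a_0]$ so short that these fixed discs serve for all $a$. By Example \ref{cellex}, conditions (A1) and (A3) hold for large $\Lambda$, and
$$\mu\geq0\ \text{on }U,\qquad\mu(\sigma_1)=0,\qquad\mu(\sigma_2)>0.$$
On a neighborhood of $U$ the fields do not depend on $m'$. So we can first fix $\Lambda$ such that all the bounds involving $\Lambda$ in Definition \ref{adm} hold strictly for all $(t,a)$. Then we put $m=m_0(\Lambda)$, and fill in both sources with $m'=3m/2$. This gives (A2).

\smallskip
\textit{Strict contraction.} Choose a smooth function $\psi$ on $\T^2$ with no critical point in $U$. For instance, move the critical points of a Morse function into $D_1$ by a diffeomorphism. Adding $-\eta\nabla\exp(N\psi)$ to the field increases $\mu$ by
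$$\eta N\exp(N\psi)\bigl(N|\nabla\psi|^2+\Delta\psi+\nabla g_t\cdot\nabla\psi\bigr).$$
This is positive on $U$ for all $t$ if $N$ is large. We fix such an $N$ and take $\eta>0$ small.

Conditions (A1)--(A3) and the strict bounds persist under $C^1$-small gradient perturbations. For (A3), note that the complete orbits in $C_i\cap U$ remain in a small neighborhood of the hyperbolic saddle, so they reduce to the saddle. Its stable branches still cross the same boundary components, by transversality. Hence (A1)--(A5) now hold, with strict inequalities.

\smallskip
\textit{Trigonometric approximation.} Replace the periodic part of the potential of each field by a Fourier partial sum, of the same high order for all $(t,a)$. These sums converge with all derivatives in $(z,t,a)$, so (A1)--(A5) are preserved.

Let $h(t,a)$ be the signed distance from the exit point of $W_+$ to $d_2$ for the new field. Compact pieces of the invariant manifolds of a hyperbolic zero depend smoothly on the field. So $h$ is $C^1$-close to $(t,a)\mapsto a$, provided that $\eta$ is small and the order is high. Therefore $h(t,a)=0$ has a unique solution $a=a(t)$, which is continuous and as small as we please. The corresponding fields $b_t$ satisfy (A6) as well.

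For the model with $a=0$ we have $F_1(1/2)-F_0(1/2)>4$. For the family $b_t$ this difference still exceeds $3$. By (\ref{rot}), $\rho(1)>\rho(0)$.
\end{proof}

\begin{thm}\label{main}
Let $n\geq2$ and $P\in\R^n\setminus\{0\}$. There is a real trigonometric polynomial $V$ on $\T^n$, depending on two variables only, for which the solutions $u^\ep$ of {\rm(\ref{cell})} do not converge in $C(\T^n)$ as $\ep\to0$, and
$$\liminf_{\ep\to0}\frac{c(\ep)-c(0)}\ep<\limsup_{\ep\to0}\frac{c(\ep)-c(0)}\ep.$$
\end{thm}

\begin{proof}
For $n=2$ and $|P|=1$, apply Theorem \ref{baire} to Example \ref{family}. The residual set is nonempty by Baire's theorem, and $V=-\frac12|P+\nabla S_t|^2$ is a trigonometric polynomial. Equation (\ref{cell}) is invariant under
$$(u,P,V,\ep,c)\longmapsto(su,\,sP,\,s^2V,\,s\ep,\,s^2c),\qquad s>0,$$
and this gives every $P\in\R^2\setminus\{0\}$. If $n>2$, choose two coordinates in which $P$ has a nonzero projection, and use the two-dimensional potential. By uniqueness, $u^\ep$ does not depend on the other coordinates, and $c(\ep)$ changes by a constant.
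\end{proof}

\begin{rmk}
Since the family $(u^\ep)$ is equi-Lipschitz, it does not converge pointwise either. On $\T^2$ the potential has exactly four global maxima, namely $o_1,o_2,\sigma_1,\sigma_2$, and all of them are nondegenerate.
\end{rmk}

\begin{rmk}
In the proof of Proposition \ref{dense}, the denominator $q$ may be taken arbitrarily large. It follows that $\rho(t)$ is a Liouville number for generic $t\in\mathcal T$. So the examples may be chosen with a Liouville rotation number, even when $P$ has rational coordinates.
\end{rmk}

The construction uses $P\neq0$ in an essential way, since the gradient of a function on the torus has no recurrent orbits other than its zeros. This leaves the following problem.

\medskip
\noindent{\bf Question.} Let $P=0$, and let $V$ be real analytic on $\T^2$. Does $u^\ep$ converge as $\ep\to0$?

\end{document}
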